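\documentclass[12pt,twoside]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ab}{\mathcal{A}b}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\dt}{{\det}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
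\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\gh}{\mathfrak{g}/\mathfrak{h}}

\begin{document}

\title[Orthogonal level-rank dualities]{Orthogonal level-rank dualities in genuine equivariant $\TMF$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the level-rank duality between $O(n)$-equivariant and $\Spin(k)$-equivariant $\TMF$ for all $n+k\ge 3$, together with the dualities between $SO(n)$ and $SO(k)$ and between $O(n)$ and $O(k)$. The dualities hold integrally, and we construct the Thom isomorphisms that they require. The main tool is a vanishing theorem at negative levels, obtained from a transfer along a complex quadric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equivariant elliptic cohomology links stable homotopy theory with loop groups and quantum field theory. Its universal form is the genuine equivariant $\TMF$ of Lurie \cite{Lu}, Gepner--Meier \cite{GM} and Gepner--Linskens--Pol \cite{GLP}. To a compact Lie group $G$ and a virtual representation $X$ it assigns a $\TMF$-module $\TMF[X]^G$. This module is expected to refine the torus state space of Chern--Simons theory with gauge group $G$ and level $X$. A basic test of the expectation is whether dualities of Chern--Simons theories lift to equivalences of $\TMF$-modules. In this paper, we show that the level-rank dualities of the orthogonal groups do.

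Lin and Yamashita \cite{LY} found such lifts for the pairs $U(n)/SU(k)$ and $Sp(n)/Sp(k)$. They also set up the third classical family, $O(n)/\Spin(k)$, conditionally on a conjectural equivariant sigma orientation. Lin, Tominaga and Yamashita \cite{LTY} proved the orthogonal duality for $n=1$ and $2\le k\le 6$. Their proof uses the exceptional isomorphisms of the small spin groups and an announced sigma orientation for $C_2\times \Spin(k)$. We know of no earlier proof for $O(n)$ with $n\ge2$, or for $O(1)$ with $k\ge7$. Two features separate this family from the other two: the groups have abelian subgroups that lie in no torus, and real representations do not in general define line bundles on the associated moduli spaces.

Let $V$ and $W$ be the vector representations of dimensions $n$ and $k$, and let $D$ denote the $\TMF$-linear dual. Our main results, Theorems \ref{thm_spin} and \ref{thm_so}, state that the Euler class of $V\otimes W$ induces equivalences
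\begin{align}
D\big(\TMF[n\ov W]^{\Spin(k)}\big)&\simeq \TMF[kV]^{O(n)},\label{eq_A}\\
D\big(\TMF[n\ov W]^{SO(k)}\big)&\simeq \TMF[kV]^{SO(n)},\label{eq_B}\\
D\big(\TMF[n\ov W-\Xi_k-j\det]^{O(k)}\big)&\simeq \TMF[kV-\Xi_n+j\det]^{O(n)}\label{eq_C}
\end{align}
for all $n,k\ge1$ with $n+k\ge3$. Here $j$ is any integer and
\[
\Xi_n:=\ov{\Lambda^2V}-(n-2)\ov V\in\RO(O(n)).
\]
No prime is inverted and no sigma orientation is assumed. These are the counterparts of the three orthogonal dualities of Chern--Simons theory,
\[
O(n)^0_{k,k}\leftrightarrow \Spin(k)_{-n},\qquad SO(n)_k\leftrightarrow SO(k)_{-n},\qquad O(n)^1_{k,k-1+j}\leftrightarrow O(k)^1_{-n,-n+1+j},
\]
formulated in \cite{ABHS,CHS}. For related statements on affine Lie algebras and conformal blocks, see \cite{Ha,Be,Mu}. As consequences, level-one $\Spin(k)$-equivariant $\TMF$ is $8$-periodic in $k$ (Corollary \ref{cor_bott}), and the modules in \eqref{eq_A} and \eqref{eq_B} have finite cell structures (Corollary \ref{cor_cells}).

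The use of the Euler class and the double induction on $(n,k)$ come from \cite{LY}. What the orthogonal case lacks is the Thom isomorphism for $V\otimes W$ and the infinitely many initial cases of the induction. We obtain both from one construction. For odd $N\ge5$, we produce classes $f_\phi$ on $SO(2)\times SO(N-2)$, indexed by the endomorphisms $\phi$ of $H^0(E,\cO((N-2)e))$, whose transfers to $SO(N)$ take the values
\[
\Tr(\phi)\pm\Tr(\iota\phi).
\]
Here $E$ is an elliptic curve and $\iota$ is induced by inversion. The sign distinguishes the two components of the moduli space of flat $SO(N)$-bundles. Since $\iota$ is not a scalar in any characteristic, some $f_\phi$ has transfer a unit, even at the prime $2$. This forces vanishing at all levels strictly between $2-N$ and $0$, which reduces the remaining questions to $N\le3$. Splitting by a transfer goes back to Atiyah's holomorphic induction \cite{At}, and our deduction of vanishing is modeled on Frobenius splitting \cite{MR}.

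Section \ref{sec_prelim} collects the preliminaries. Section \ref{sec_general} proves the vanishing theorem, constructs the Thom isomorphisms, computes level one and sets up the induction. Sections \ref{sec_spin} and \ref{sec_so} prove the dualities. Appendix \ref{sec_app} proves the facts about unitary groups that we use. Versions of those facts are quoted in \cite{LY,LTY} from forthcoming work of Gepner and Meier, and we claim no novelty for them.

\subsection{Notations and conventions}
\begin{itemize}
\item Groups are compact Lie groups and subgroups are closed.
\item $\mu$ is the fundamental representation of $U(1)$, and $\lambda$ is the sign representation of $C_2$. We have $O(0)=1$, $\Spin(1)=C_2$ and $\Spin(2)=U(1)$. The vector representation of $\Spin(2)$ is the character $\mu^2$.
\item For $X\in\RO(G)$ we put $\ov X=X-\dim X$ and $M[X]=M\otimes S^X$. The Euler class of a representation $V$ is $\chi(V)\colon S^0\to S^V$.
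\item $\cC_G$ is the $\infty$-category of $\TMF$-modules in genuine $G$-spectra, and $M^\vee$ is the dual in $\cC_G$. We write $X\sim Y$ if $\TMF[X]\simeq\TMF[Y]$ in $\cC_G$.
\item A \emph{copairing} $1\to A\otimes B$ is \emph{perfect} if $B$ is dualizable and the induced map $B^\vee\to A$ is an equivalence.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

\subsection{Genuine equivariant $\TMF$}
Let $\cE\to\cM$ be the universal oriented elliptic curve, with zero section $e$. For an abelian group $A$, put $\cE_A=\mathrm{Hom}(\hat A,\cE)$. Let $\Ab$ be the family of abelian subgroups.

\begin{fact}[\cite{GM,GLP}]\label{fact}
There are commutative ring $G$-spectra $\TMF_G$ forming a global ring spectrum. Thus a homomorphism $\alpha\colon H\to G$ induces a symmetric monoidal colimit-preserving functor $\alpha^*\colon\cC_G\to\cC_H$, which sends $\TMF\otimes X$ to $\TMF\otimes\alpha^*X$ and is the usual restriction if $\alpha$ is injective. Moreover:
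\begin{enumerate}
\item $\TMF_G\simeq\Map(E\Ab_+,\TMF_G)$.
\item For abelian $A$, we have $\TMF^A\simeq\Gamma(\cE_A,\cO)$ naturally in $A$, and this module is dualizable.
\item For a torus $T$, there is a symmetric monoidal colimit-preserving functor $\mathrm{Sp}^T\to\QCoh(\cE_T)$, natural in $T$. It sends the dual of $T/A_+$ to $\cO_{\cE_A}$, and its right adjoint sends $\cO$ to $\TMF_T$.
\item The unit and the transfer give $\TMF\oplus\TMF[1]\simeq\TMF^{U(1)}$.
\end{enumerate}
\end{fact}

The global spectrum is constructed in \cite{GLP} for abelian groups. Item (1) records that it is extended to all groups by Kan extension, as in \cite{LY,LTY}. Since $\cC_G$ is generated by compact dualizable objects, the right adjoint $\alpha_*$ preserves colimits and satisfies the projection formula.

The stack $\cM$ is $0$-affine \cite{MM}, so the unit of $\QCoh(\cE_T)$ is compact. Hence (3) induces a fully faithful functor $\cC_T\to\QCoh(\cE_T)$. It is an equivalence because its image contains all powers of a relatively ample line bundle. It takes $\TMF[\mu]$ to $\cO(e)$ and $\chi(\mu)$ to the section $1$. For a virtual complex representation $X=\sum m_i\rho_i$ of $A\subset T$, we get
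\[
\TMF[X]^A=\Gamma(\cE_A,\cL_X),\qquad \cL_X=\bigotimes\rho_i^*\cO(e)^{m_i}.
\]
By the theorem of the cube, $\cL_X$ is fiberwise ample on $\cE_T$ if the quadratic form $\sum m_i\rho_i^2$ is positive definite.

If $G$ acts transitively on a sphere $S(V)$ with stabilizer $G'$, we have the \emph{stabilization-restriction fiber sequence}
\begin{equation}\label{eq_stab}
\TMF[X-V]^G\xrightarrow{\chi(V)}\TMF[X]^G\xrightarrow{\res}\TMF[X]^{G'}.
\end{equation}

\begin{lem}\label{lem_extend}
Let $H\subset G$ and $X\in\RO(G)$. Suppose that $\TMF[Y]^G\to\TMF[Y]^H$ is an equivalence for $Y=X,-X,0$. If $X\sim0$ on $H$, then $X\sim0$ on $G$.
\end{lem}
\begin{proof}
Lift a generator of $\TMF[X]$ and its inverse from $H$ to $G$. Their product restricts to $1$, so it equals $1$.
\end{proof}

\subsection{Charts, points and transfers}
Cover the modular curves $Y(3)$ and $Y(4)$ by finitely many connected affine opens on which $\omega$ is trivial. A \emph{chart} is the even periodic $\TMF$-algebra $R$ attached to one of these opens. The extensions $\TMF[1/m]\to\TMF(m)$ are faithful Galois extensions \cite{MM}, and such extensions and finite Zariski covers admit descent \cite[Section 3]{Ma}. So $\TMF$ lies in the thick subcategory generated by the modules over the charts. In particular, equivalences can be tested on charts.

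Fix a chart $R$ and write $R[X]^G=R\otimes_\TMF\TMF[X]^G$. The ring $R_0=\pi_0R$ is a finitely generated domain of characteristic zero, and we fix an embedding $R_0\subset\C$. Let $E$ and $E_A$ be the schemes over $R_0$ underlying $\cE$ and $\cE_A$.

A \emph{point} of an abelian group $A$ is an element of $E_A(\C)$, that is, a homomorphism $x\colon\hat A\to E(\C)$. It is \emph{generic} if it is injective. Every point comes from a generic point of a unique subgroup $A_x\subset A$. A point of $G$ is a point of an abelian subgroup. An element $u\in\pi_0R^G$ has a \emph{value} $u(x)\in\C$, defined by the edge map $\pi_0R^A\to H^0(E_A,\cO)$. The value is constant on each component of $E_A(\C)$, since $E_A$ is proper.

The geometric fixed points $\Phi^AR$ are obtained by inverting the Euler classes of the nontrivial characters. None of these vanishes at a generic point, so evaluation there extends to a ring homomorphism $\pi_0\Phi^AR\to\C$. Hence $(f/\chi(V))(x)$ is defined whenever $f\in\pi_0R[V]^G$ and $V^{A_x}=0$. For complex $V$ it is a ratio of two sections of $\cL_V$. Values are natural in $G$ and invariant under conjugation.

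For $H\subset G$, the Wirthm\"uller isomorphism gives the transfer
\[
\tr\colon R[X+\gh]^H\simeq(R[X]\otimes G/H_+)^G\to R[X]^G .
\]
It commutes with pullback along surjections onto $G$ and satisfies $\tr(f\cdot\res\,m)=\tr(f)\,m$. The element $\tr\,\chi(\gh)$ is the Burnside class of $G/H$; see \cite{LMS}. We call $f\in\pi_0R[\gh]^H$ a \emph{splitting class} if $\tr(f)$ is a unit. If a splitting class exists, restriction from $G$ to $H$ is injective on the homotopy groups of every $R$-module in $\cC_G$.

\begin{lem}\label{lem_values}
\begin{enumerate}
\item If $f\in\pi_0R[\gh]^H$ and $(G/H)^{A_x}$ is finite, then
\begin{equation}\label{eq_loc}
\tr(f)(x)=\sum_{gH\in(G/H)^{A_x}}\frac{f}{\chi(\gh)}(g^{-1}xg).
\end{equation}
\item If $u\in\pi_0R^G$ has value $1$ at every point, it restricts to a unit on every abelian subgroup.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Regard $f$ as a map $S^0\to R\otimes G/H_+$ and apply $\Phi^{A_x}$. We get one element of $\pi_0\Phi^{A_x}R$ for each fixed point, and the transfer is their sum. The element at $gH$ is extracted by collapsing $G/H_+$ onto the tangent sphere at $gH$, so it is the conjugate of $f/\chi(\gh)$.

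(2) The scheme $E_A$ is flat over $R_0$ and reduced over $\C$, so $u-1$ maps to zero in $H^0(E_A,\cO)$. The descent filtration on $\pi_0R^A$ is finite and multiplicative, so $u-1$ is nilpotent there.
\end{proof}

\subsection{Consequences of the unitary case}
The following is proved in Appendix \ref{sec_app}.

\begin{prop}\label{prop_unitary}
\begin{enumerate}
\item An object of $\cC_G$ that vanishes on all abelian subgroups is zero. In particular, an element of $\pi_0R^G$ with value $1$ at every point is a unit.
\item Let $q\colon G\to Q$ be surjective and $\alpha\colon Q'\to Q$ arbitrary. Let $q'$ and $\alpha'$ be the projections of $G\times_QQ'$ to $Q'$ and $G$. Then $\alpha^*q_*\simeq q'_*\alpha'^*$. Hence we have the K\"unneth formula
\[
(\alpha q')_*(\alpha'^*M\otimes q'^*N)\simeq q_*M\otimes\alpha_*N.
\]
\item Let $S\subset U(1)$ be a subgroup, $T\subset SU(n)$ the diagonal torus, and $X\in\RO(S\times SU(n))$. Suppose that $X|_{S\times T}$ is a virtual complex representation that vanishes on $1\times T$. Then $\TMF[X]^{S\times SU(n)}\to\TMF[X]^S$ is an equivalence.
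\item For complex representations $L,U$ of any group, put $\langle L,U\rangle=\ov L\otimes_\C\ov U$. If $L$ is a line, then $\langle L,U\rangle\sim\langle L,\det U\rangle$. Up to $\sim$, the bracket of two lines is bimultiplicative, and $\ov{L^m}\sim m^2\ov L$.
\end{enumerate}
\end{prop}

\subsection{$C_2$-equivariant $\TMF$}
We have $\pi_*R^{C_2}=\cO(E[2])\otimes R_*$. The transfer $\TMF\to\TMF^{C_2}$ is split injective, since its composite with the transfer to $U(1)$ is split by Fact \ref{fact}(4). Its cofiber is $\TMF[\lambda]^{C_2}$. By \eqref{eq_loc}, $\tr(1)$ has value $2$ at the origin and $0$ at the other points. So it cuts out a flat subscheme of $E[2]$ whose complex points are the nonzero ones. This must be the Cartier divisor $E[2]^*:=E[2]-[e]$, and
\begin{equation}\label{eq_lambda}
\pi_*R[\lambda]^{C_2}=\chi(\lambda)\cdot\cO(E[2]^*)\otimes R_*.
\end{equation}

The next lemma is a case of the duality announced by Gepner and Meier and quoted in \cite{LTY}.

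\begin{lem}\label{lem_C2dual}
For dualizable $M\in\cC_{C_2}$, we have $D(M^{C_2})\simeq(M^\vee)^{C_2}$.
\end{lem}
\begin{proof}
Let $\tau\colon\TMF^{C_2}\to\TMF[-1]^{U(1)}\to\TMF$ be the transfer followed by the projection of Fact \ref{fact}(4). It defines a pairing $M^{C_2}\otimes(M^\vee)^{C_2}\to\TMF$. It suffices to check perfectness on the two generators of $\cC_{C_2}$. For $M=\TMF\otimes C_{2+}$, the pairing is $\tau\circ\tr=\mathrm{id}$. For $M=\TMF$, it is given on a chart by the Serre pairing $H^0(\cO_{E[2]})\otimes\mathrm{Ext}^1_E(\cO_{E[2]},\cO)\to H^1(E,\cO)$.
\end{proof}

\section{General strategy: vanishing theorem and fiber sequences}\label{sec_general}

\subsection{A key lemma on the transfer along a quadric}
Let $N=2r+1\ge5$ and $n=N-2$. Put $H=SO(2)\times SO(n)\subset SO(N)$, and let $V'$ be the vector representation of $SO(n)$. The quotient $SO(N)/H$ is the quadric of oriented $2$-planes, and $\gh=\mu\otimes_\C V'_\C$. By Proposition \ref{prop_unitary}(4), we may fix an equivalence $\TMF[\gh]\simeq\TMF[n\mu+2\ov{V'}]$. The K\"unneth formula then gives
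\begin{equation}\label{eq_P}
\pi_0R[\gh]^H\cong P\otimes_{R_0}\pi_0R[2\ov{V'}]^{SO(n)},\qquad P:=\pi_0R[n\mu]^{U(1)}=H^0(E,\cO(ne)).
\end{equation}
We regard $P$ as a space of functions on $E\setminus e$. Let $\iota\in\mathrm{End}(P)$ be the pullback along $[-1]$.

\begin{lem}\label{lem_key}
For $\phi\in\mathrm{End}(P)$, put $f_\phi=(\phi\otimes1)\chi(\gh)$. Every value of $\tr(f_\phi)$ is one of the two numbers $\Tr(\phi)\pm\Tr(\iota\phi)$. Moreover, $f_\phi$ is a splitting class for a suitable $\phi$.
\end{lem}
\begin{proof}
Let $x$ be a generic point of $A\subset SO(N)$. Write $V|_A$ as a sum of complex lines and pairwise distinct real characters. The real characters correspond under $x$ to an odd number of distinct elements of $E[2](\C)$ with sum zero. These are either $0$ alone or the three nonzero points $a,b,c$. So it suffices to compute the value at a generic point of one of two subgroups:
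\begin{itemize}
\item the maximal torus $U(1)^r$; here put $\epsilon=1$ and $m=r$;
\item $U(1)^{r-1}\times K$, with $K\subset SO(3)$ the diagonal Klein group; here put $\epsilon=-1$ and $m=r-1$.
\end{itemize}
Let $z_1,\dots,z_m\in E(\C)$ be the coordinates of the point on the circle factors. The fixed points on the quadric are the $m$ coordinate planes, each with two orientations. (The planes preserved by $K$ in $\R^3$ do not have invariant orientations.) They contribute to \eqref{eq_loc} at points $(\pm z_i,y_i)$ of $H$. The weights of $V'_\C$ at $y_i$ are the $\pm z_j$ with $j\ne i$, together with $0$ if $\epsilon=1$, or with $a,b,c$ if $\epsilon=-1$.

On $E_\C\times\{y_i\}$, the class $\chi(\gh)$ becomes a section $\theta_i\in P_\C$ whose divisor is the sum of these weights. Up to a scalar,
\[
\theta_i=\prod_{j\ne i}(\wp-\wp(z_j))\quad(\epsilon=1),\qquad
\theta_i=\wp'\prod_{j\ne i}(\wp-\wp(z_j))\quad(\epsilon=-1).
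\]
The class $f_\phi$ becomes $\phi\theta_i$. The $\theta_i$ lie in the $\epsilon$-eigenspace $P^\epsilon$ of $\iota$, which has dimension $m$. Since $\theta_i(z_j)=0$ exactly when $j\ne i$, they form a basis of $P^\epsilon$, and the coefficient of $\theta_i$ in $s\in P^\epsilon$ is $s(z_i)/\theta_i(z_i)$. The operator $(1+\epsilon\iota)\phi$ has image in $P^\epsilon$. Therefore
\[
\tr(f_\phi)(x)=\sum_{i,\pm}\frac{(\phi\theta_i)(\pm z_i)}{\theta_i(\pm z_i)}
=\sum_i\frac{\big((1+\epsilon\iota)\phi\theta_i\big)(z_i)}{\theta_i(z_i)}
=\Tr\big((1+\epsilon\iota)\phi\big).
\]

Since $n\ge3$, the bundle $\cO(ne)$ is very ample. Since $[-1]$ is not the identity, $\iota$ is not a scalar over any residue field of $R_0$. Hence $\phi\mapsto(\Tr\,\phi,\Tr\,\iota\phi)$ is onto $R_0^2$. Choose $\phi$ mapping to $(1,0)$ and apply Proposition \ref{prop_unitary}(1).
\end{proof}

\subsection{Vanishing at negative levels}

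\begin{lem}\label{lem_slope}
Let $\cF$ be a quasi-coherent sheaf on the spectral elliptic curve over $R$. Suppose that $[2]^*\cF\simeq\cO\otimes_RM$ for an $R$-module $M$. If $\ell<0<\ell+n$, then multiplication by any $s\in H^0(E,\cO(ne))$ induces the zero map
\[
\pi_*\Gamma(\cF(\ell e))\to\pi_*\Gamma(\cF((\ell+n)e)).
\]
\end{lem}
\begin{proof}
Let $\cG=\pi_t\cF$. Since $[2]$ is flat, $[2]^*\cG\cong\cO\otimes_{R_0}\pi_tM$. The group $H^0(\cG(\ell e))$ injects into $H^0([2]^*\cO(\ell e)\otimes\pi_tM)$, which vanishes because $\ell<0$.

The relative dualizing sheaf of $[2]$ is trivial, so dualizing $\cO\to[2]_*\cO$ gives a surjection $[2]_*\cO\to\cO$. Also, $H^1$ is right exact on $E$. Thus for $b>0$ the group $H^1(\cG(be))$ is a quotient of $H^1([2]^*\cO(be)\otimes\pi_tM)=0$.

So in the two-line descent spectral sequence, the source lies entirely in filtration one, and the target has nothing in filtration one.
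\end{proof}

Let $K$ be $1$ or $C_2$, and let $X\in\RO(K\times SO(N))$. Write the restriction of $X$ to $SO(2)$ as $\sum_{a>0}m_a\mu^a$ plus a trivial summand. The \emph{level} of $X$ is $\sum m_aa^2$. For example, $V$ has level $1$ and $\Lambda^2V$ has level $N-2$.

\begin{thm}[Vanishing]\label{thm_vanishing}
Let $N\ge5$ be odd, and let $G$ be $K\times SO(N)$ or $K\times\Spin(N)$. If $X\in\RO(K\times SO(N))$ has level $\ell$ with $2-N<\ell<0$, then $\TMF[X]^G=0$.
\end{thm}
\begin{proof}
Work over a chart, and put $n=N-2$. Let $H\subset G$ be the preimage of $SO(2)\times SO(n)$. Let $q\colon H\to SO(2)=U(1)$ be the projection, and let $H_1$ be its kernel. Put $\cF=q_*R[X-\ell\mu]$, so that $R[X]^H=\Gamma(\cF(\ell e))$.

We check the hypothesis of Lemma \ref{lem_slope}. The central homomorphism $\Spin(2)\to H$ identifies the pullback of $q$ along $[2]$ with the projection $U(1)\times H_1\to U(1)$. On $SO(2)\times K\times SO(n)$, write
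\[
X=X_0+\sum_{a>0}\mu^a\otimes_\C X_a,
\]
where $X_0$ and the $X_a$ are virtual representations of $K\times SO(n)$ and $\dim_\C X_a=m_a$. As $n\geq3$, each $(\det X_a)^2$ is trivial. By Proposition \ref{prop_unitary}(4), on $U(1)\times H_1$ we have
\[
\mu^{2a}\otimes_\C X_a=\langle\mu^{2a},X_a\rangle+m_a\ov{\mu^{2a}}+X_a\sim4a^2m_a\ov\mu+X_a,\qquad \ell\mu^2\sim4\ell\ov\mu+2\ell.
\]
So the pullback of $X-\ell\mu$ is equivalent to some $Y\in\RO(H_1)$. Proposition \ref{prop_unitary}(2) now gives $[2]^*\cF\simeq\cO\otimes_RR[Y]^{H_1}$.

Pull back the splitting class of Lemma \ref{lem_key} to $H$. By \eqref{eq_P} it has the form $f=\sum c_is_i$ with $s_i\in P$. For $m\in\pi_*R[X]^G$, Lemma \ref{lem_slope} gives $s_i\cdot\res\,m=0$ for all $i$. Hence $\tr(f)\,m=\tr(f\cdot\res\,m)=0$, and so $m=0$.
\end{proof}

\begin{cor}\label{cor_stable}
Let $G(m)$ be one of the series $O(m)$, $SO(m)$, $\Spin(m)$, $C_2\times\Spin(m)$. Let $N$ be odd, and let $X$ be a twist of level zero on $G(N)$, pulled back from $K\times SO(N)$. Then $\TMF[X]^{G(N)}\to\TMF[X]^{G(m)}$ is an equivalence for $3\le m\le N$.
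\end{cor}
\begin{proof}
Note that $O(N)=C_2\times SO(N)$. For $N\ge5$, Theorem \ref{thm_vanishing} shows that $\TMF[X-V]^{G(N)}$ and $\TMF[X-2V]^{G(N)}$ vanish. By \eqref{eq_stab}, so does $\TMF[X-V]^{G(N-1)}$. By \eqref{eq_stab} again, the restrictions along $G(N-2)\subset G(N-1)\subset G(N)$ are equivalences. Now use induction on $N$.
\end{proof}

\subsection{Thom isomorphisms}
The decomposition $\Lambda^2(V+W)=\Lambda^2V+\Lambda^2W+V\otimes W$ gives
\begin{equation}\label{eq_Xi}
\Xi_{n+k}|_{O(n)\times O(k)}=\Xi_n+\Xi_k+\ov V\otimes\ov W,\qquad V\otimes W=\ov V\otimes\ov W+kV+n\ov W.
\end{equation}
In particular, $\Xi_n$ restricts to $\Xi_{n-1}$.

\begin{prop}\label{prop_thom}
\begin{enumerate}
\item $\Xi_N\sim0$ on $SO(N)$ for every $N$.
\item $\TMF^{\Spin(k)}\simeq\TMF$ for $k\ge3$.
\item Let $V$ be an $n$-dimensional real representation of any group $G$, and let $k\ge3$. Up to homotopy, there is a unique equivalence
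\[
\sigma_{V,k}\colon\TMF[V\otimes W]\simeq\TMF[kV+n\ov W]\quad\text{in }\cC_{G\times\Spin(k)}
\]
that restricts on $G\times1$ to the identification $V\otimes\R^k=kV$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We may enlarge $N$ to be odd and at least $3$. The twist $\Xi_N$ has level zero. It vanishes on $SO(3)$, where $\Lambda^2V\cong V$. Apply Corollary \ref{cor_stable} and Lemma \ref{lem_extend}.

(2) Corollary \ref{cor_stable} reduces this to $\Spin(3)=SU(2)$. That case is Proposition \ref{prop_unitary}(3).

(3) We first show that $\ov V\otimes\ov W\sim0$. For oriented $V$ this follows from (1) and \eqref{eq_Xi}. Since $V+\det V$ is oriented, it remains to treat $G=C_2$ and $V=\lambda$. We may enlarge $k$ to be odd. The twists $0$ and $\pm\ov\lambda\otimes\ov W$ have level zero, so for them restriction to $C_2\times SU(2)$ is an equivalence by Corollary \ref{cor_stable}. On $C_2\times T$ we have $\ov\lambda\otimes\ov W=\langle\lambda_\C,\mu^2\rangle$, so Proposition \ref{prop_unitary}(3) shows that the further restriction to $C_2$ is an equivalence. There the twists vanish, and Lemma \ref{lem_extend} applies.

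The equivalences therefore form a torsor under the units of $\pi_0\TMF^{G\times\Spin(k)}$. By (2) and the K\"unneth formula, this ring is $\pi_0\TMF^G$. So exactly one of them is normalized as stated.
\end{proof}

By uniqueness, $\sigma_{V,k}$ is natural in $(G,V)$, multiplicative under direct sums in $V$, and the identity for trivial $V$. Likewise, restricting $\sigma_{V,k}$ to $\Spin(k-1)$ and cancelling a copy of $V$ gives $\sigma_{V,k-1}$ for $k\ge4$. We use this rule to define $\sigma_{V,2}$ and $\sigma_{V,1}$, which inherit the same properties.

\subsection{Level one}

\begin{thm}\label{thm_level1}
For $n\ge2$, let $\det\colon O(n)\to C_2$ be the determinant. Then
\[
\chi(V)\colon\TMF\to\dt_*\TMF[V]
\]
is an equivalence in $\cC_{C_2}$. That is, $\TMF\simeq\TMF[V]^{SO(n)}$ and $\TMF^{C_2}\simeq\TMF[V]^{O(n)}$.
\end{thm}
\begin{proof}
We work over a chart and use the following form of flat descent.
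\begin{itemize}
\item[$(*)$] Let $Z\to B$ be a finite faithfully flat map of flat $R_0$-schemes that are finite and reduced over $\C$. A function on $Z$ comes from $B$ if its value at a complex point depends only on the image in $B$.
\end{itemize}
Indeed, $Z\times_BZ$ is flat over $R_0$ and reduced over $\C$, so the descent condition can be checked on complex points. Let $a,b,c$ be the nonzero points of $E[2](\C)$.

\emph{The case $n=2$.} The underlying map $R\to R[\mu]^{U(1)}$ is an equivalence by Riemann--Roch. On geometric fixed points the map is $\Phi^{C_2}R\to Y[V]^{O(2)}$, where $Y=R\otimes S^{\infty\det}$. Let $A=O(1)\times O(1)$. Inverting $\chi(\det)$ removes the preimage of $e$ under the sum map $E_A=E[2]^2\to E[2]$. Let $Z_0\subset E[2]^2$ and $Z\subset(E[2]^*)^2$ be the resulting affine opens. By \eqref{eq_lambda} and the K\"unneth formula,
\begin{gather*}
\pi_*\Phi^{C_2}R=\cO(E[2]\setminus e)\otimes R_*,\qquad \pi_*Y^A=\cO(Z_0)\otimes R_*,\\
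\pi_*Y[V]^A=\chi(V)\cdot\cO(Z)\otimes R_*.
\end{gather*}

The swap $w$ of the two coordinates acts freely on $Z_0$, so there is $g\in\cO(Z_0)$ with $g+w^*g=1$. Consider $\tr(g\chi(\det))\in\pi_0Y^{O(2)}$. The circle $O(2)/A$ has two $A$-fixed points. Its other points have stabilizer in $SO(2)$, where $Y$ vanishes. So, as in \eqref{eq_loc}, this element restricts on $A$ to $g+w^*g=1$. Every abelian subgroup of $O(2)$ lies in $SO(2)$ or is conjugate into $A$, so the element is a unit. Hence $\pi_*Y[V]^{O(2)}$ injects into the $w$-invariants of $\pi_*Y[V]^A$.

The sum map $Z\to E[2]\setminus e$ is finite flat of degree two. Indeed, its fiber over $\gamma$ is the intersection of the divisors $E[2]-[e]$ and $E[2]-[\gamma]$, which is $E[2]-[e]-[\gamma]$. The involution $w$ is transitive on the complex fibers. By $(*)$, the $w$-invariants are exactly the image of $\pi_*\Phi^{C_2}R$, which injects. This proves the case $n=2$.

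\emph{The case $n=3$.} Embed $O(2)$ in $SO(3)$ as the stabilizer of a line. For $g\in\cO(E[2])$, let $u$ be the transfer of $\chi(\gh)\cdot\dt^*g$. By \eqref{eq_loc}, $u$ has value $g(0)$ on the maximal torus, and value $g(a)+g(b)+g(c)$ at the generic points of the Klein group. Up to conjugacy there are no other points. If $3$ is invertible in $R_0$, take $g=1$; then $u(4-u)/3$ has all values $1$. Otherwise $E[2]$ is constant, and we take for $g$ the indicator function of $\{0,a\}$. In both cases $u$ is a unit.

We also pull $u$ back to $O(3)=SO(3)\times C_2$. Using the case $n=2$, \eqref{eq_lambda} and the K\"unneth formula, we obtain injections
\begin{align*}
\pi_*R[V]^{SO(3)}&\hookrightarrow\pi_*R[V_2+\det]^{O(2)}=\chi(V)\cdot\cO(E[2]^*)\otimes R_*,\\
\pi_*R[V]^{O(3)}&\hookrightarrow\pi_*R[V_2+\lambda]^{O(2)\times O(1)}=\chi(V)\cdot\cO(E[2]\times E[2]^*)\otimes R_*.
\end{align*}
Let $\chi(V)\psi$ lie in one of the images. Evaluate at a point $(x_1,x_2,x_3)$ of the diagonal subgroup, with all $x_i\in\{a,b,c\}$. The result is $\psi(x_3)$ in the first case and $\psi(x_1+x_2,x_3)$ in the second. By conjugation invariance it is symmetric in the $x_i$.

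In the first case this gives $\psi(a)=\psi(b)=\psi(c)$. In the second, the point $(a,b,c)$ gives $\psi(a,a)=\psi(b,b)=\psi(c,c)$. The points $(b,b,a)$ and $(c,c,a)$ give $\psi(0,a)=\psi(c,b)=\psi(b,c)$, and similarly with $a,b,c$ permuted. So $\psi$ depends only on the sum of its arguments. By $(*)$, the two images are exactly the images of $\pi_*R$ and $\pi_*R^{C_2}$, which inject. This proves the case $n=3$.

\emph{The case $n\ge4$.} Let $M_n\in\cC_{C_2}$ be the pushforward of the unit of $\cC_{O(n)}$. Let $t_n\in\pi_0\TMF^{O(n)}$ be the Burnside class of $S(V_n)$. For $n\ge3$ we have a fiber sequence
\[
\dt_*\TMF[V_{n-1}]\xrightarrow{\tr}M_n\xrightarrow{\chi(V_n)}\dt_*\TMF[V_n],
\]
whose first map takes $\chi(V_{n-1})$ to $t_n$. So if the theorem holds for $n-1$, then it holds for $n$ exactly when $M_n$ is free on $1,t_n$. In particular, $M_3$ is free on $1,t_3$. For $n\ge4$, the restriction $M_n\to M_{n-1}$ is an equivalence by Corollary \ref{cor_stable}. It sends $t_n$ to $2-t_{n-1}$, because $S(V_n)$ restricts to the unreduced suspension of $S(V_{n-1})$. The theorem follows by induction.
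\end{proof}

\subsection{Fiber sequences of copairings}\label{subsec_copair}
This subsection gives a relative form of the inductive step of \cite{LY}. Let $G$ and $H$ be groups with surjections to $Q$, all of which we denote by $q$. Let $V$ be a representation of $G$ and $W$ a representation of $H$. Suppose given $X\in\RO(G)$, $Y\in\RO(H)$ and an equivalence
\[
\sigma\colon\TMF[V\otimes W]\simeq\TMF[X+Y]\quad\text{in }\cC_{G\times_QH}.
\]
Put $A=q_*\TMF[X]$ and $B=q_*\TMF[Y]$. By the K\"unneth formula, $\sigma\chi(V\otimes W)$ defines a copairing $c\colon1\to A\otimes B$ in $\cC_Q$.

Suppose that $G$ and $H$ act transitively on $S(V)$ and $S(W)$, with stabilizers $G'$ and $H'$ that surject onto $Q$. Write $V|_{G'}=V'+1$ and $W|_{H'}=W'+1$. As in \eqref{eq_stab}, we have fiber sequences
\[
A_-\to A\to A',\qquad B_-\to B\to B'.
\]
Here $A_-=q_*\TMF[X-V]$, and $A'$ is the pushforward of $\TMF[X]$ from $G'$; similarly for $B$. Restricting $\sigma$ and cancelling $W$ or $V$ gives
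\begin{align*}
\TMF[V'\otimes W]&\simeq\TMF[X+(Y-W)]&&\text{on }G'\times_QH,\\
\TMF[V\otimes W']&\simeq\TMF[(X-V)+Y]&&\text{on }G\times_QH'.
\end{align*}
These define copairings $c'\colon1\to A'\otimes B_-$ and $c''\colon1\to A_-\otimes B'$.

\begin{lem}\label{lem_induct}
Suppose that $B_-$ and $B'$ are dualizable. Up to signs, $c''$, $c$ and $c'$ induce a map of fiber sequences
\[
\begin{array}{ccccc}
B'^\vee&\longrightarrow&B^\vee&\longrightarrow&B_-^\vee\\
\downarrow&&\downarrow&&\downarrow\\
A_-&\longrightarrow&A&\longrightarrow&A'.
\end{array}
\]
In particular, $c$ is perfect if $c'$ and $c''$ are.
\end{lem}
\begin{proof}
The rays through the nonzero vectors $v\otimes w$ give a null-homotopy of
\[
(S(V)\times S(W))_+\to S^0\to S^{V\otimes W}.
\]
Applying $\sigma$ and the K\"unneth formula, we get a null-homotopy of $1\to A\otimes B\to A'\otimes B'$. This is a null-homotopy of $B'^\vee\to B^\vee\to A\to A'$, so it extends the middle arrow to a map of fiber sequences.

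The left arrow corresponds to the resulting lift of $1\to A\otimes B'$ to $A_-\otimes B'$. To compute the lift, fix the vector $w\in S(W)$ with stabilizer $H'$. The null-homotopy then extends $S^0\to S^{V\otimes W}$ over the cofiber $S^V$ of $S(V)_+\to S^0$ by $v\mapsto v\otimes w$. This extension is $\chi(V\otimes W')\wedge\mathrm{id}_{S^V}$, so the lift is $c''$. Up to sign, the right arrow corresponds to the lift of $1\to A'\otimes B$ to $A'\otimes B_-$. This is $c'$ by the same argument with $v$ fixed.
\end{proof}

\section{Application 1: the duality between $O(n)$ and $\Spin(k)$}\label{sec_spin}

Take $Q=1$, $G=O(n)$, $H=\Spin(k)$ and $\sigma=\sigma_{V,k}$ in Section \ref{subsec_copair}. We obtain
\[
c_{n,k}\colon\TMF\to\TMF[kV]^{O(n)}\otimes_\TMF\TMF[n\ov W]^{\Spin(k)}.
\]

\begin{thm}[Level-rank duality for $O/\Spin$]\label{thm_spin}
The copairing $c_{n,k}$ is perfect for all $n\ge0$ and $k\ge1$ with $n+k\ge3$. In particular, \eqref{eq_A} holds.
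\end{thm}

\begin{rem}
For $k\ge3$, any other Thom isomorphism differs from $\sigma_{V,k}$ by a unit of $\pi_0\TMF^{O(n)}$. So the theorem applies to the maps of \cite{LY,LTY}, whichever sigma orientation is used. The bound $n+k\ge3$ is sharp. For $(n,k)=(1,1)$ the two modules have ranks $3$ and $4$, and neither $\TMF^{C_2}$ nor $\TMF^{U(1)}$ is $\TMF$.
\end{rem}

\begin{cor}\label{cor_bott}
For every $k\ge2$, we have
\[
\TMF[\ov W]^{\Spin(k)}\simeq D\big(\TMF[k\lambda]^{C_2}\big),\qquad \TMF[W]^{\Spin(k+8)}\simeq\TMF[W]^{\Spin(k)}.
\]
\end{cor}
\begin{proof}
The first equivalence is the case $n=1$. Restricting $\ov{\mu^2}\sim4\ov\mu$ to $C_2$ gives $8\ov\lambda\sim0$, which implies the second.
\end{proof}

Thus the eight cell diagrams found in \cite{LTY} determine level-one $\Spin(k)$-equivariant $\TMF$ for every $k\ge2$. We now prove Theorem \ref{thm_spin} in three steps.

\subsection{Proof of Theorem \ref{thm_spin}, Step 1: the case $k=1$}
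On $G\times\Spin(1)$, the equivalence $\sigma_{V,1}$ is an automorphism of $\TMF[V]$. So it is a unit $u_V\in\pi_0\TMF^{G\times C_2}$, and $c_{n,1}=\chi(V)u_V$. Let $e_2\in\cO(E[2]\times E[2])$ be the Weil pairing. (It also appears in the gauging duality of Gepner and Yamashita announced in \cite{OY}.)

\begin{lem}\label{lem_weil}
For every point $x$ of $G$ and every $z\in E[2](\C)$, we have $u_V(x,z)=e_2(\det V(x),z)$.
\end{lem}
\begin{proof}
We may assume that $G$ is abelian. By naturality and multiplicativity, it suffices to treat $V=\mu$ and $V=\lambda$. The value $u_\mu(x,z)$ is constant in $x\in E(\C)$, and it equals $1$ at $x=0$.

Let $x$ be a point of $C_2$. The twist $\ov\lambda\otimes\ov\mu$ on $C_2\times SO(2)$ gives the line bundle $\mathcal P=\cO([x]-[e])$ on $\{x\}\times E_\C$, with a trivialization of its fiber at $e$. The inverse of $\sigma_{\lambda,2}$ gives a nowhere vanishing section $s$ of $[2]^*\mathcal P$, normalized by $s(0)=1$. For $z\in E[2](\C)$ we have $s(z)\in\mathcal P_e=\C$. Since $\sigma_{\lambda,1}$ is obtained by restricting to $\Spin(1)=\ker[2]$, we get $u_\lambda(x,z)=s(z)^{-1}$. This is the definition of the Weil pairing \cite[Section 2.8]{KM}; as its values are $\pm1$, the inverse is immaterial.
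\end{proof}

Let $n\ge2$. By Theorem \ref{thm_level1} and the K\"unneth formula, on a chart we have $c_{n,1}=\chi(V)\cdot(\det\times1)^*v$ for a unique $v\in\cO(E[2]\times E[2])$. Every element of $E[2](\C)$ is a sum of $n$ nonzero elements. So it has the form $\det V(x)$ for a point $x$ of $O(1)^n$ with $V^{A_x}=0$. Dividing by $\chi(V)$ at such points and using Lemma \ref{lem_weil}, we find $v=e_2$.

The map $\cO(E[2])^\vee\to\cO(E[2])$ defined by $e_2$ is the Cartier self-duality of $E[2]$. It is an isomorphism over any base \cite[Section 2.8]{KM}. Hence $c_{n,1}$ is perfect for $n\ge2$.

\subsection{Proof of Theorem \ref{thm_spin}, Step 2: the case $(n,k)=(1,2)$}
Work over a chart and consider the diagram of Lemma \ref{lem_induct}. Both $B=R[\mu^2-2]^{U(1)}$ and $A=R[2\lambda]^{C_2}$ have even homotopy groups, projective of rank $4$. So it suffices to show that $B^\vee\to A$ is surjective on homotopy groups.

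The left vertical arrow is defined by $c_{1,1}=\chi(\lambda)u_\lambda$. By Lemma \ref{lem_weil}, it is Cartier duality followed by $\cO(E[2])\to\cO(E[2]^*)$, so it is surjective. The composite $B^\vee\to A'=R[2]$ is a shift of the dual of $\chi(\mu^2)\colon R\to R[\mu^2]^{U(1)}$. This is the section $1$ of $\cO_E(E[2])$, which is nonzero on every fiber. So the composite is surjective too. Exactness of the bottom row now gives the claim.

\subsection{Proof of Theorem \ref{thm_spin}, Step 3: the induction}
The case $n=0$, $k\ge3$ is Proposition \ref{prop_thom}(2). With Steps 1 and 2, this covers all pairs except those with $n\ge1$, $k\ge2$ and $n+k\ge4$. For such a pair, the compatibilities of $\sigma_{V,k}$ identify the copairings $c'$ and $c''$ of Lemma \ref{lem_induct} with $c_{n-1,k}$ and $c_{n,k-1}$, up to opposite shifts of the two factors. Both are perfect by induction on $n+k$. Hence so is $c_{n,k}$. \qed

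\section{Application 2: the dualities for $SO/SO$ and $O/O$}\label{sec_so}

Now take $Q=C_2$, with $O(n)$ and $O(k)$ mapping to it by their determinants. The fiber product $\Gamma=O(n)\times_{C_2}O(k)$ is a subgroup of $SO(n+k)$. By Proposition \ref{prop_thom}(1) and \eqref{eq_Xi}, there is an equivalence
\begin{equation}\label{eq_sigmaO}
\TMF[V\otimes W]\simeq\TMF[(kV-\Xi_n)+(n\ov W-\Xi_k)]\quad\text{in }\cC_\Gamma.
\end{equation}

\begin{thm}[Level-rank duality for $SO/SO$ and $O/O$]\label{thm_so}
Let $n,k\ge1$ with $n+k\ge3$. For any choice of \eqref{eq_sigmaO}, the copairing
\[
\TMF\to\dt_*\TMF[kV-\Xi_n]\otimes\dt_*\TMF[n\ov W-\Xi_k]
\]
is perfect in $\cC_{C_2}$. Consequently, \eqref{eq_B} holds, and \eqref{eq_C} holds for every $j\in\Z$.
\end{thm}
\begin{proof}
Suppose first that $k=1$, so that $n\ge2$. Then $\Gamma=O(n)$ and $W=\det$, and the second factor is invertible. So the copairing is perfect exactly when
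\[
\chi(V\otimes\det)\colon\TMF\to\dt_*\TMF[V\otimes\det]
\]
is an equivalence. If $n$ is even, the automorphism $g\mapsto\det(g)g$ of $O(n)$ preserves the determinant and turns this into Theorem \ref{thm_level1}. If $n$ is odd, then $O(n)=SO(n)\times C_2$ and $V\otimes\det$ is pulled back from $SO(n)$. The claim then follows from Theorem \ref{thm_level1} and Proposition \ref{prop_unitary}(2). The case $n=1$ is symmetric.

If $n,k\ge2$, the stabilizers $O(n-1)$ and $O(k-1)$ surject onto $C_2$. Since $\Xi_m$ restricts to $\Xi_{m-1}$, the copairings $c'$ and $c''$ of Lemma \ref{lem_induct} are, up to shifts, copairings of the same kind for $(n-1,k)$ and $(n,k-1)$. Induction on $n+k$ proves the first claim.

Restricting to the trivial subgroup of $C_2$ gives \eqref{eq_B}, by Proposition \ref{prop_unitary}(2) and Proposition \ref{prop_thom}(1). For \eqref{eq_C}, apply Lemma \ref{lem_C2dual} to $M=\dt_*\TMF[n\ov W-\Xi_k]\otimes S^{-j\lambda}$.
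\end{proof}

\begin{cor}\label{cor_cells}
For $n,k\ge1$ with $n+k\ge3$, the modules in \eqref{eq_A} and \eqref{eq_B} are built from finitely many $\TMF$-cells. The module $\TMF[kV]^{SO(n)}$ has a cell structure with $\binom{n+k-2}{n-1}$ cells. Their dimensions are the exponents of the polynomial $p_{n,k}(t)$ defined by
\[
p_{n,k}=p_{n,k-1}+t^kp_{n-1,k}\ \ (n,k\ge2),\qquad p_{n,1}=1\ \ (n\ge2),\qquad p_{1,k}=t^k\ \ (k\ge2).
\]
\end{cor}
\begin{proof}
For $SO(n)$, use \eqref{eq_stab} and Theorem \ref{thm_level1}. For $O(n)$, the same induction ends at $\TMF^{C_2}$ and the modules $\TMF[k\lambda]^{C_2}$, which have finite cell structures by \cite{LTY} and \eqref{eq_stab}. The case of $\Spin(k)$ follows by duality.
\end{proof}

For example, $p_{2,3}=1+t^4+t^6$ recovers the cells of topological Jacobi forms of index $3/2$. The module $\TMF[3V]^{SO(3)}$, which is self-dual up to a shift by $9$, has cells in dimensions $0,2,3,6,7,9$.

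\appendix
\section{Proof of Proposition \ref{prop_unitary}}\label{sec_app}

\subsection{A splitting class for $SU(n)$}
Let $n\geq2$, and let $T\subset G=SU(n)$ be the diagonal torus, so that $E_T=\{z\in E^n:\sum z_i=0\}$. The line bundle of $\mathfrak g/\mathfrak t$ is $\cO(\Delta)$, where $\Delta=\sum_{i<j}\{z_i=z_j\}$. Its quadratic form is $n\sum z_i^2$, so it is ample and $\pi_0R[\mathfrak g/\mathfrak t]^T=H^0(E_T,\cO(\Delta))$.

The level structure provides a section $p$ of $E$ disjoint from $e$. Put $\cN=\cO((n-1)e+p)$, and choose a basis $s_1,\dots,s_n$ of $H^0(E,\cN)$; this module is free because $\omega$ is trivial. At every geometric point of $E_T$, the bundle $\cN(-\sum[z_j])$ is nontrivial of degree zero. So $H^0(\cN)\to H^0(\cN|_{\sum[z_j]})$ is an isomorphism. Taking determinants, we see that $\det(s_i(z_j))$ is a nowhere vanishing section of $\cN^{\boxtimes n}(-\Delta)$ on $E_T$. Hence
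\[
f:=\frac{s_1(z_1)\cdots s_n(z_n)}{\det(s_i(z_j))}\in H^0(E_T,\cO(\Delta)).
\]
At a generic point of $T$, formula \eqref{eq_loc} sums $f$ over the symmetric group, which gives $1$. Every abelian subgroup of $SU(n)$ is conjugate into $T$, so $\tr(f)$ has value $1$ at every point.

\subsection{Proof of (1)}
First let $G=SU(n)$. By Lemma \ref{lem_values}(2), $\tr(f)$ is a unit in the ring $\Map(E\Ab_+,R\otimes_\TMF\TMF_G)$. So every module $M$ over this ring is a retract of $M\otimes G/T_+$, and hence $\widetilde E\Ab\otimes M=0$. The $\TMF$-modules $N$ with
\[
\widetilde E\Ab\otimes\Map(E\Ab_+,N\otimes_\TMF\TMF_G)=0
\]
form a thick subcategory. It contains all modules over all charts, so it contains $\TMF$. By Fact \ref{fact}(1), $\widetilde E\Ab\otimes\TMF_G=0$.

Every group embeds in some $SU(n)$, so the same holds for every $G$. Thus $M\simeq E\Ab_+\otimes M$ for all $M\in\cC_G$, which proves the first claim. The second follows from Lemma \ref{lem_values}(2). In particular, the class $f$ above is a splitting class.

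It also follows that the objects $\TMF\otimes G/A_+$, with $A$ abelian, are compact generators of $\cC_G$. So are their duals, since duality is an anti-equivalence on compact objects.

\subsection{Proof of (2)}
Suppose first that one of $q,\alpha$ is injective and the other is surjective. Then base change is formal. Induction from a subgroup commutes with pullback along a surjection. Passing to right adjoints gives one case, and dualizing on compact objects gives the other.

In general, (1) and the formal case allow us to assume that $Q'$ is abelian. Factoring $\alpha$ through its image, we may also assume that $\alpha$ is surjective. Both functors preserve colimits, so it suffices to evaluate them on the generators $i_*1$, where $i\colon A\to G$ is an abelian subgroup. Apply the formal case to $i$ and to $q(A)\subset Q$. This reduces us to the unit object, with $G$ abelian.

Embed $G$ in a torus $T$ and put $T_1=T/\ker q$. Embed $Q'$ in a torus $T_2$ so that $\alpha$ extends to $T_2\to T_1$. By the formal case, it suffices to treat $T\to T_1\leftarrow T_2$ on the unit. The fiber product $G'$ is a subgroup of $T\times T_2$, so by Fact \ref{fact}(3) the object $q'_*1$ is the pushforward of $\cO_{\cE_{G'}}$. Since $T\to T_1$ is surjective, $\cE_{G'}=\cE_T\times_{\cE_{T_1}}\cE_{T_2}$. The claim is now base change for quasi-coherent sheaves. The K\"unneth formula follows by the projection formula.

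\subsection{Proof of (3) and (4)}
Let $U$ be the fundamental representation of $SU(n)$. By \eqref{eq_stab} and induction on $n$, statement (3) follows if $R[X-U]^{S\times SU(n)}=0$ for $n\ge2$. Let $\cF$ be the pushforward of $R[X-U]$ along $S\times SU(n)\to U(1)$, regarded as a sheaf on the elliptic curve. Multiplication by the unit $\tr(f)$ factors as
\[
\cF\to\mathrm{pr}_*\cL\xrightarrow{\ f\ }\mathrm{pr}_*\cL(\Delta)\to\cF,
\]
where $\cL=\cL_{X-U}$ and $\mathrm{pr}\colon\cE_S\times\cE_T\to\cE$ is the projection. Along the fibers, $\cL$ has quadratic form $-\sum z_i^2$ and $\cL(\Delta)$ has quadratic form $(n-1)\sum z_i^2$. So their higher direct images are concentrated in degrees $n-1$ and $0$, respectively. The middle map preserves the descent filtration, so it vanishes on homotopy sheaves. Hence $\cF=0$, which proves (3).

By (3) and Lemma \ref{lem_extend}, $\langle\mu,U\rangle\sim0$ on $U(1)\times SU(n)$. So for a line $L$, we have $\langle L,U\rangle\sim0$ whenever $\det U$ is trivial. Applying this to $U+(\det U)^{-1}$ and to $\det U+(\det U)^{-1}$ gives $\langle L,U\rangle\sim\langle L,\det U\rangle$ in general. Taking $U$ to be a sum of two lines gives bimultiplicativity. Finally, $\langle L,L^{-1}\rangle=-2\ov L$ as a real virtual representation, so $\langle L,L\rangle\sim2\ov L$. The identity $\ov{L^{m+1}}=\ov{L^m}+\ov L+\langle L^m,L\rangle$ then gives $\ov{L^m}\sim m^2\ov L$ by induction. \qed

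\end{document}
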